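\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\Cst}{\mathrm{C}^*}
\newcommand*{\Cc}{\mathrm{C_c}}
\newcommand*{\Sec}{\mathfrak{S}}
\newcommand*{\Gr}{\mathfrak{Gr}}
\newcommand*{\Corr}{\mathfrak{Corr}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\ip}[2]{\langle #1 \,|\, #2\rangle}

\begin{document}

\title{Local triviality and the bicategory of groupoid correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Antunes, Ko and Meyer that
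  correspondences between étale, locally compact groupoids form a
  bicategory, on which the groupoid \(\Cst\)-algebra is a
  homomorphism to the bicategory of \(\Cst\)-correspondences.
  Groupoids and correspondences may be non-Hausdorff, and
  \(2\)-arrows need not be invertible.  We use that a composite of
  two correspondences is, locally over the orbit space of the first,
  an open invariant subset of the second.  This replaces the theory
  of basic actions, the descent of proper maps, and the calculus of
  products and brackets of slices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Topological graphs, self-similar groups and Morita equivalences of
étale groupoids all give rise to \(\Cst\)-correspondences.  In each
case the input is a groupoid correspondence, a space on which two
groupoids act in a suitable way.  Building on the thesis of
Albandik~\cite{Albandik}, Antunes, Ko and Meyer proved that groupoid
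correspondences form a bicategory~\(\Gr\) and that the full groupoid
\(\Cst\)-algebra extends to a strictly unital homomorphism
from~\(\Gr\) to the bicategory~\(\Corr\) of \(\Cst\)-correspondences
\cite[Proposition~6.5 and Theorem~7.13]{AKM}.  This is what turns a
diagram of groupoid correspondences into a product system.  Here we
give a simpler proof of their theorem, in the same generality.

The result belongs to a line of work that starts with the
equivalence theorem of Muhly, Renault and Williams~\cite{MRW}.
Tu~\cite{Tu} builds correspondences between reduced
\(\Cst\)-algebras of non-Hausdorff groupoids, and
Holkar~\cite{Holkar} composes Hausdorff correspondences that carry
families of measures.  The later articles known to us either quote
the theorem from~\cite{AKM}, as~\cite{Meyer} does, or prove
variants: Miller~\cite{Miller} adds coefficients in the Hausdorff
case, and Meyer, Rodatz and Yusof~\cite{MRY} treat Steinberg
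algebras.  So we compare our proof with the one in~\cite{AKM}.

That proof has two halves.  The topological half shows that the
composite \(X\circ Y\) of two correspondences is a correspondence.
It uses basic actions, a groupoid-valued bracket on~\(X\), and a
series of lemmas on pullbacks of proper maps, diagonal actions and
iterated orbit spaces \cite[Sections 2, 3 and~5]{AKM}.  The analytic
half shows that products and brackets of slices are slices, and
uses this calculus to prove, one after the other, that the inner
product is well defined, positive and compatible with composition
\cite[Section~7]{AKM}.

We derive both halves from one observation, which is easiest to see
when \(X\) is a free right \(G\)-set for a discrete group~\(G\).
Then \(X\) is a disjoint union of copies of~\(G\), and \(X\circ Y\)
is a disjoint union of copies of~\(Y\), both indexed by~\(X/G\).  So
the right action on \(X\circ Y\) is as good as that on~\(Y\), and
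all inner products split as sums over~\(X/G\).  For étale groupoids
this remains true \emph{locally over the Hausdorff space~\(X/G\)}.
The topological half follows because being a closed embedding is a
local property on the target.  For the analytic half, a partition of
unity on~\(X/G\) reduces the three assertions about the inner
product, all at once, to the case \(X=G\), where the inner product
is \(a^**b\).  Neither the bracket nor any of the lemmas just
mentioned is needed, and we never multiply two slices.

Several ingredients are known.  Our observation is the classical
local triviality of a bundle associated to a principal bundle.  That
properness of an action may be tested relative to an invariant map
to a Hausdorff space is noted in \cite[Section~2]{Tu}.  Treating all
algebra and module structures as cases of one associative
convolution is an idea of Mr\v{c}un~\cite{Mrcun}, who uses it for
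smooth functions on Hilsum--Skandalis bibundles; see~\cite{KM} for
the non-Hausdorff case.  A partition of unity on~\(X/G\) is already
used for positivity in~\cite{AKM}, and our functions~\(a_i\) in
Proposition~\ref{pro:key} are the adjoints of those found there by a
computation with brackets.  The square root argument that bounds the
left action is the usual one, also used in~\cite{AKM}.  What we add
is the use of the same charts for \(X\) and for \(X\circ Y\) to
carry the whole proof.  We assume no result from these articles,
only general topology and the elementary theory of Hilbert modules.

Section~\ref{sec:corr} fixes the definitions.
Section~\ref{sec:composition} introduces the charts and constructs
the bicategory~\(\Gr\).  Section~\ref{sec:convolution} describes
convolution in a chart.  Section~\ref{sec:Cstar} does the same for
inner products and concludes with the main result,
Theorem~\ref{the:main}.

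\section{Groupoid correspondences and slices}
\label{sec:corr}

Throughout, a \emph{groupoid} \(G\) is a topological groupoid whose
range and source maps \(r,s\colon G\to G^0\) are local
homeomorphisms and whose object space~\(G^0\) is locally compact and
Hausdorff.  Then \(G^0\) is an open subset of~\(G\).  Other spaces,
including compact ones, are Hausdorff only if we say so.  We make no
countability assumptions.

Actions are continuous.  Anchor maps are called~\(s\) for right
actions and~\(r\) for left actions, and equivariant maps preserve
them.  Fibre products such as \(X\times_{G^0}Y\) consist of the
pairs \((x,y)\) with \(s(x)=r(y)\).  A continuous map is
\emph{proper} if its product with every identity map is closed.  For
a right \(G\)-space~\(X\), let \(p\colon X\to X/G\) be the orbit map
and let
\[
  \Phi_X\colon X\times_{G^0}G\to X\times X,\qquad
  (x,g)\mapsto(xg,x).
\]
The action is \emph{free} if \(\Phi_X\) is injective and
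\emph{proper} if \(\Phi_X\) is proper.  The product of a closed
embedding with an identity map is a closed embedding.  Hence the
action is free and proper exactly when \(\Phi_X\) is a closed
embedding.

\begin{definition}[\cite{AKM}]
  A \emph{correspondence} \(X\colon H\leftarrow G\) is a space with
  a left \(H\)-action and a commuting free and proper right
  \(G\)-action for which \(s\colon X\to G^0\) is a local
  homeomorphism.  It is \emph{proper} or \emph{tight} if the map
  \(r_*\colon X/G\to H^0\) induced by~\(r\) is proper or a
  homeomorphism, respectively.  A \emph{\(2\)-arrow} between two
  correspondences \(H\leftarrow G\) is a continuous injection that
  is equivariant for both actions.
\end{definition}

The \emph{identity correspondence}~\(1_G\) is \(G\) with the two
multiplication actions.  Here \(\Phi_G\) is a homeomorphism onto
\(\{(g,h):r(g)=r(h)\}\), which is closed because \(G^0\) is
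Hausdorff.

We need three elementary facts.  A map \(f\colon A\to B\) is said to
have a property \emph{over} \(B'\subseteq B\) if its restriction
\(f^{-1}(B')\to B'\) has it.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item \label{T:open} Orbit maps are open.  Indeed, each open subset
  of~\(G\) on which \(r\) and~\(s\) are injective acts by a
  homeomorphism between open sets, and the saturation of an open set
  is the union of its images under these homeomorphisms.
\item \label{T:base} If \(\pi\colon A\to B\) is a continuous open
  surjection of spaces over a space~\(T\), then so is
  \(\pi\times\id\colon A\times_TC\to B\times_TC\) for any
  space~\(C\) over~\(T\), because it maps \(A'\times_TC'\) onto
  \(\pi(A')\times_TC'\).  In particular, it is a quotient map.
\item \label{T:local} The properties of being a closed embedding, a
  proper map or a homeomorphism are local on the target: they pass
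  from a continuous map to its restrictions over open subsets, and
  they hold if they hold over each member of an open cover.  The
  reason is that closedness of a subset can be tested on an open
  cover.
\end{enumerate}

A \emph{slice} of a correspondence \(X\colon H\leftarrow G\) is an
open subset~\(U\) on which both \(s\) and~\(p\) are injective.  These
maps are open, so they restrict to homeomorphisms
\(s(U)\cong U\cong p(U)\).  Let \(\sigma_U\colon s(U)\to U\) be the
inverse of~\(s|_U\).

\begin{lemma}
  \label{lem:slices}
  A correspondence \(X\colon H\leftarrow G\) is covered by its
  slices, and \(X/G\) is locally compact and Hausdorff.  Every
  \(2\)-arrow is an open embedding.
\end{lemma}

\begin{proof}
  The set \(D=\{(xg,x):g\notin G^0\}\) is closed in \(X\times X\)
  because \(G^0\) is open and \(\Phi_X\) is closed.  It misses the
  diagonal by freeness.  So each point has an open
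  neighbourhood~\(U\) with \((U\times U)\cap D=\emptyset\).  Then
  \(p|_U\) is injective, and after shrinking~\(U\) so is~\(s|_U\).
  The open map \(p\times p\) sends the complement of the closed
  image of~\(\Phi_X\) onto the complement of the diagonal.  Thus
  \(X/G\) is Hausdorff.  It is locally compact because
  \(p(U)\cong s(U)\).  A \(2\)-arrow~\(\alpha\) is open because it
  agrees with \(\sigma_V\circ s\) on \(\alpha^{-1}(V)\) for each
  slice~\(V\) of its target.
\end{proof}

\section{Composition and the bicategory of correspondences}
\label{sec:composition}

From now on, \(X\colon H\leftarrow G\) and \(Y\colon G\leftarrow K\)
denote arbitrary composable correspondences.  Their \emph{composite}
\(X\circ Y\) is the orbit space of \(X\times_{G^0}Y\) for the action
\((x,y)g=(xg,g^{-1}y)\).  We write \([x,y]\) for the orbit of
\((x,y)\).  The formulas
\[
  r[x,y]=r(x),\quad s[x,y]=s(y),\quad
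  h[x,y]=[hx,y],\quad [x,y]k=[x,yk]
\]
define commuting actions of \(H\) and~\(K\), which are continuous by
\ref{T:open} and~\ref{T:base}.  There is a continuous,
\(K\)-invariant map
\[
  q\colon X\circ Y\to X/G,\qquad [x,y]\mapsto p(x).
\]
For a slice \(U\subseteq X\), let \(Y_U=\{y\in Y:r(y)\in s(U)\}\).
This is an open, \(K\)-invariant subset of~\(Y\).  The next lemma
provides the \emph{charts} on which everything else rests.

\begin{lemma}
  \label{lem:chart}
  For each slice \(U\subseteq X\), the map
  \[
    \iota_U\colon Y_U\to q^{-1}(p(U)),\qquad
    y\mapsto[\sigma_U(r(y)),y],
  \]
  is a \(K\)-equivariant homeomorphism.
\end{lemma}

\begin{proof}
  The map \(y\mapsto(\sigma_U(r(y)),y)\) is a \(K\)-equivariant
  homeomorphism from~\(Y_U\) onto the open subset
  \(U\times_{G^0}Y\) of \(X\times_{G^0}Y\).  If \(p(x)\in p(U)\),
  then there is exactly one~\(g\) with \(xg\in U\).  So the orbit
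  map sends \(U\times_{G^0}Y\) bijectively onto \(q^{-1}(p(U))\).
  It is continuous, and open by~\ref{T:open}.
\end{proof}

\begin{proposition}
  \label{pro:composite}
  The composite \(X\circ Y\) is a correspondence \(H\leftarrow K\).
  It is proper if \(X\) and~\(Y\) are proper, and tight if they are
  tight.
\end{proposition}

\begin{proof}
  Put \(Z=X\circ Y\).  The open invariant sets
  \(W_U=q^{-1}(p(U))\) cover~\(Z\), and each is isomorphic as a
  right \(K\)-space to an open invariant subset of~\(Y\).  So
  \(s\colon Z\to K^0\) is a local homeomorphism, and \(\Phi_Z\) is a
  closed embedding over each \(W_U\times W_U\).  Together with
  \(N=\{(z,z'):q(z)\neq q(z')\}\), these sets cover \(Z\times Z\).
  The set~\(N\) is open because \(X/G\) is Hausdorff, and
  \(\Phi_Z^{-1}(N)\) is empty.  Hence \(\Phi_Z\) is a closed
  embedding by~\ref{T:local}.

  The chart~\(\iota_U\) identifies the map \(q_*\colon Z/K\to X/G\)
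  over~\(p(U)\) with the map \(r_*\colon Y/K\to G^0\) over~\(s(U)\).
  By~\ref{T:local}, \(q_*\) is proper if \(Y\) is proper, and a
  homeomorphism if \(Y\) is tight.  Composing with
  \(r_*\colon X/G\to H^0\) gives the last claim.
\end{proof}

\begin{proposition}
  \label{pro:bicategory}
  Groupoids, correspondences and \(2\)-arrows form a
  bicategory~\(\Gr\).  The vertical product is composition of maps,
  the horizontal product is
  \((\alpha\circ\beta)[x,y]=[\alpha(x),\beta(y)]\), and the unitors
  and associators are
  \[
    [h,x]\mapsto hx,\qquad [x,g]\mapsto xg,\qquad
    [x,[y,z]]\mapsto[[x,y],z].
  \]
\end{proposition}

\begin{proof}
  The map \((x,y)\mapsto(\alpha(x),\beta(y))\) is continuous,
  injective and equivariant for \(H\), \(G\) and~\(K\).  So it
  induces a \(2\)-arrow on the \(G\)-orbit spaces, functorially in
  \(\alpha\) and~\(\beta\).  The unitors are continuous and have the
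  continuous inverses \(x\mapsto[r(x),x]\) and \(x\mapsto[x,s(x)]\).
  Let \(Z\colon K\leftarrow L\) be a third correspondence.  By
  \ref{T:open} and~\ref{T:base}, the maps from
  \(X\times_{G^0}Y\times_{K^0}Z\) to \(X\circ(Y\circ Z)\) and to
  \((X\circ Y)\circ Z\) are quotient maps.  Both identify
  \((x,y,z)\) precisely with the triples \((xg,g^{-1}yk,k^{-1}z)\).
  So the associator is a homeomorphism.  The formulas show that
  unitors and associators are equivariant and natural.  Both paths
  in the pentagon axiom send \([w,[x,[y,z]]]\) to \([[[w,x],y],z]\),
  and the triangle axiom is the equation \([xg,y]=[x,gy]\).
\end{proof}

We shall identify correspondences along unitors and associators.  In
particular, \(X\circ 1_G=X\).  So Lemma~\ref{lem:chart} for
\(Y=1_G\) gives charts for \(X\) itself, namely, the
\(G\)-equivariant homeomorphisms
\[
  j_U\colon G_U\to p^{-1}(p(U)),\qquad g\mapsto\sigma_U(r(g))\,g.
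\]
The two kinds of charts are related by
\begin{equation}
  \label{eq:charts}
  [j_U(g),y]=\iota_U(gy)
  \qquad\text{for }(g,y)\in G_U\times_{G^0}Y.
\end{equation}

\section{Convolution}
\label{sec:convolution}

We identify a function on a subset with its extension by zero.
Let~\(A\) be a space that is covered by locally compact, Hausdorff
open subsets, such as an open subset of a correspondence.
Let~\(\Sec(A)\) be the space of functions on~\(A\) spanned by the
\(\Cc(V)\) for all Hausdorff open \(V\subseteq A\).  Its elements
need not be continuous, but each vanishes outside a compact subset
of~\(A\).  If \(A\) is Hausdorff, then \(\Sec(A)=\Cc(A)\).

For an injection \(j\colon A\to B\) and a function~\(\xi\) on~\(A\),
let \(j_!\xi\) be \(\xi\circ j^{-1}\) on~\(j(A)\) and zero
elsewhere.  If \(j\) is an open embedding, then \(j_!\) maps
\(\Sec(A)\) bijectively onto \(\Sec(j(A))\subseteq\Sec(B)\).  The
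following lemma is standard (compare \cite[Section~3]{Exel}).

\begin{lemma}
  \label{lem:functions}
  Let \(A\) be as above.
  \begin{enumerate}
  \item \label{S:cut} If \(f\) is a continuous function on~\(A\)
    whose closed support lies in an open set~\(W\), then
    \(f\cdot\Sec(A)\subseteq\Sec(W)\).
  \item \label{S:cover} If \((W_i)\) is an open cover of~\(A\), then
    \(\Sec(A)=\sum_i\Sec(W_i)\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \(\xi\in\Cc(V)\) with \(V\) open and Hausdorff.  Then
  \(f\xi\in\Cc(V\cap W)\).  A partition of unity in the locally
  compact, Hausdorff space~\(V\) writes \(\xi\) as a finite sum of
  elements of the spaces \(\Cc(V\cap W_i)\).
\end{proof}

Thus \(\Sec(X)\) is spanned by the \(\Cc(U)\) for slices~\(U\).  It
follows that \(\xi\in\Sec(X)\) is nonzero at only finitely many
points in each fibre of~\(s\) or of~\(p\).  For \(\xi\in\Sec(X)\)
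and \(\eta\in\Sec(Y)\), define a function on \(X\circ Y\) by summing
over all representatives of a point:
\begin{equation}
  \label{eq:convolution}
  (\xi*\eta)(z)=\sum_{[x,y]=z}\xi(x)\eta(y).
\end{equation}
The sum is finite because \(x\) lies in the orbit~\(q(z)\) and, by
freeness, determines~\(y\).  If a factor is an identity
correspondence, this is the usual convolution.  For instance,
\((a*\eta)(y')=\sum_{gy=y'}a(g)\eta(y)\) for \(a\in\Sec(G)\), so
that \(f*\eta=(f\circ r)\cdot\eta\) for \(f\in\Cc(G^0)\).

\begin{lemma}
  \label{lem:convolution}
  Convolution has the following properties, where \(\xi\in\Sec(X)\)
  and \(\eta\in\Sec(Y)\).
  \begin{enumerate}
  \item \label{C:chart} If \(U\subseteq X\) is a slice and
    \(a\in\Sec(G_U)\), then
    \(\bigl((j_U)_!a\bigr)*\eta=(\iota_U)_!(a*\eta)\).
  \item \label{C:span} The functions \(\xi*\eta\) belong to
    \(\Sec(X\circ Y)\) and span it.
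  \item \label{C:assoc} If \(Z\colon K\leftarrow L\) is a
    correspondence and \(\omega\in\Sec(Z)\), then
    \((\xi*\eta)*\omega=\xi*(\eta*\omega)\).
  \item \label{C:natural} If \(\alpha\colon X\to X'\) and
    \(\beta\colon Y\to Y'\) are \(2\)-arrows, then
    \((\alpha\circ\beta)_!(\xi*\eta)=\alpha_!\xi*\beta_!\eta\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  In~\ref{C:chart}, the function \(a*\eta\) vanishes outside~\(Y_U\).
  By~\eqref{eq:charts}, the value of either side at~\(z\) is the sum
  of \(a(g)\eta(y)\) over all \((g,y)\in G_U\times_{G^0}Y\) with
  \(\iota_U(gy)=z\).

  The elements of \(\Cc(U)\) are the functions \(\xi=(j_U)_!f\) with
  \(f\in\Cc(s(U))\).  For these, \ref{C:chart} gives
  \[
    \xi*\eta=(\iota_U)_!\bigl((f\circ r)\cdot\eta\bigr).
  \]
  Since \(G^0\) is Hausdorff, \(f\circ r\) is continuous on~\(Y\)
  with closed support in~\(Y_U\).  So
  \((f\circ r)\cdot\eta\in\Sec(Y_U)\) by
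  Lemma~\ref{lem:functions}\ref{S:cut}.  Every \(\eta\in\Sec(Y_U)\)
  arises in this way: it vanishes outside a compact set
  \(C\subseteq Y_U\), and we may take \(f=1\) on~\(r(C)\).  Hence
  \(\Cc(U)*\Sec(Y)=\Sec(q^{-1}(p(U)))\).  Summing over~\(U\)
  gives~\ref{C:span} by Lemma~\ref{lem:functions}\ref{S:cover}.

  The value at~\(w\) of either side in~\ref{C:assoc} is the sum of
  \(\xi(x)\eta(y)\omega(z)\) over all triples that represent~\(w\).
  The value at~\(w\) of either side in~\ref{C:natural} is the sum of
  \(\xi(x)\eta(y)\) over all pairs with \([\alpha(x),\beta(y)]=w\).
\end{proof}

Taking some factors to be identity correspondences, we see that
\(\Sec(G)\) is an algebra, that \(\Sec(X)\) is an
\(\Sec(H)\)-\(\Sec(G)\)-bimodule, and that \(\alpha_!\) is a
bimodule map for each \(2\)-arrow~\(\alpha\).

\section{The homomorphism to \texorpdfstring{$\Cst$}{C*}-correspondences}
\label{sec:Cstar}

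We first recall the groupoid \(\Cst\)-algebra (see
\cite[Section~3]{Exel}).  The involution on \(\Sec(G)\) is
\(a^*(g)=\overline{a(g^{-1})}\).  If \(V\subseteq G\) is a slice,
then
\begin{equation}
  \label{eq:square}
  a^**a=|a\circ\sigma_V|^2\in\Cc(G^0)\qquad\text{for }a\in\Cc(V).
\end{equation}
As \(\Cc(G^0)\) is a union of \(\Cst\)-algebras, every
\(\Cst\)-seminorm is dominated by the supremum norm on \(\Cc(G^0)\),
and hence on each \(\Cc(V)\).  So \(\Sec(G)\) has a largest
\(\Cst\)-seminorm.  The regular representations on the spaces
\(\ell^2(s^{-1}(v))\), \(v\in G^0\), show that it is a norm.  The
completion is \(\Cst(G)\).

The objects of~\(\Corr\) are \(\Cst\)-algebras.  An arrow
\(A\leftarrow B\) is a Hilbert \(B\)-module with a nondegenerate
\(*\)-representation of~\(A\) by adjointable operators.  Arrows are
composed by the interior tensor product, with the usual unitors and
associators (see~\cite{BMZ}).  As in~\cite{AKM}, the \(2\)-arrows
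are all bimodule maps that preserve inner products.

For \(\xi,\xi'\in\Sec(X)\), define a function on~\(G\) by the finite
sum
\begin{equation}
  \label{eq:inner}
  \ip{\xi}{\xi'}(g)=\sum_{s(x)=r(g)}\overline{\xi(x)}\,\xi'(xg).
\end{equation}
For \(X=1_G\), this is \(\xi^**\xi'\).  Two further properties can
be read off from the formula.  First,
\begin{equation}
  \label{eq:adjoint}
  \ip{\zeta*\xi}{\xi'}=\ip{\xi}{\zeta^**\xi'}
  \qquad\text{for }\zeta\in\Sec(H),
\end{equation}
because the value of either side at~\(g\) is the sum of
\(\overline{\zeta(h)\xi(x)}\,\xi'(hxg)\) over all \((h,x)\) for
which \(hxg\) is defined.  Secondly, let \(j\) be a
\(G\)-equivariant injection from a \(G\)-invariant subset of~\(X\)
into another right \(G\)-space.  If \(\xi\) and~\(\xi'\) vanish
outside that subset, then
\begin{equation}
  \label{eq:invariance}
  \ip{j_!\xi}{j_!\xi'}=\ip{\xi}{\xi'},
\end{equation}
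because the two sums have the same nonzero terms.  This applies both
to \(2\)-arrows and to charts.

\begin{proposition}
  \label{pro:key}
  Let \(\xi,\xi'\in\Sec(X)\) and \(\eta,\eta'\in\Sec(Y)\).  Then
  \(\ip{\xi}{\xi'}\) belongs to \(\Sec(G)\), the element
  \(\ip{\xi}{\xi}\) is positive in \(\Cst(G)\), and
  \begin{equation}
    \label{eq:isometry}
    \ip{\xi*\eta}{\xi'*\eta'}=\ip{\eta}{\ip{\xi}{\xi'}*\eta'}.
  \end{equation}
\end{proposition}

\begin{proof}
  By polarisation, it suffices to treat \(\xi'=\xi\).  Choose a
  compact set \(C\subseteq X/G\) such that \(\xi\) vanishes outside
  \(p^{-1}(C)\), and slices \(U_1,\dotsc,U_n\) whose images
  cover~\(C\).  Since \(X/G\) is locally compact and Hausdorff, the
  square roots of a partition of unity give continuous functions
  \(\rho_i\geq0\) on~\(X/G\), with compact support in~\(p(U_i)\),
  such that \(\sum_i\rho_i^2=1\) on~\(C\).  Put
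  \(\xi_i=(\rho_i\circ p)\cdot\xi\).  Then
  \(\xi_i*\eta=(\rho_i\circ q)\cdot(\xi*\eta)\), and similarly
  for~\(\eta'\).

  By Lemma~\ref{lem:functions}\ref{S:cut}, \(\xi_i\) belongs to
  \(\Sec(p^{-1}(p(U_i)))\).  So there is
  \(a_i\in\Sec(G_{U_i})\subseteq\Sec(G)\) with
  \[
    \xi_i=(j_{U_i})_!a_i,\qquad
    \xi_i*\eta=(\iota_{U_i})_!(a_i*\eta),\qquad
    \xi_i*\eta'=(\iota_{U_i})_!(a_i*\eta');
  \]
  the first equation defines~\(a_i\), and the others are
  Lemma~\ref{lem:convolution}\ref{C:chart}.  The functions
  \(\rho_i\circ p\) and \(\rho_i\circ q\) are constant on right
  orbits, and their squares add up to~\(1\) wherever \(\xi\) or
  \(\xi*\eta\), respectively, is nonzero.  We insert these sums of
  squares in~\eqref{eq:inner} and then
  apply~\eqref{eq:invariance} to the charts.  This gives
  \begin{align*}
    \ip{\xi}{\xi}
    &=\sum_i\ip{\xi_i}{\xi_i}=\sum_i a_i^**a_i,\\
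    \ip{\xi*\eta}{\xi*\eta'}
    &=\sum_i\ip{\xi_i*\eta}{\xi_i*\eta'}
      =\sum_i\ip{a_i*\eta}{a_i*\eta'}.
  \end{align*}
  The first line shows that \(\ip{\xi}{\xi}\) lies in \(\Sec(G)\)
  and is positive.  By~\eqref{eq:adjoint} for~\(Y\), the second line
  equals
  \(\sum_i\ip{\eta}{a_i^**a_i*\eta'}=\ip{\eta}{\ip{\xi}{\xi}*\eta'}\).
\end{proof}

We use the usual completion procedure for Hilbert modules
\cite[Lemma~2.16]{RW}.  Let \(B_0\) be a dense \(*\)-subalgebra of a
\(\Cst\)-algebra~\(B\).  Let \(E_0\) be a right \(B_0\)-module with a
\(B_0\)-valued sesquilinear form that is Hermitian, \(B_0\)-linear
in the second variable, and satisfies \(\ip{e}{e}\geq0\) in~\(B\).
Then the Hausdorff completion of~\(E_0\) for the seminorm
\(\|\ip{e}{e}\|^{1/2}\) is a Hilbert \(B\)-module.

\begin{proposition}
  \label{pro:module}
  The bimodule \(\Sec(X)\) with the inner product~\eqref{eq:inner}
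  completes to a \(\Cst\)-correspondence
  \(\Cst(X)\colon\Cst(H)\leftarrow\Cst(G)\).
\end{proposition}

\begin{proof}
  The substitution \(x\mapsto xg\) in~\eqref{eq:inner} shows
  \(\ip{\xi}{\xi'}^*=\ip{\xi'}{\xi}\).  For \(b\in\Sec(G)\), both
  \(\ip{\xi}{\xi'*b}(g)\) and \((\ip{\xi}{\xi'}*b)(g)\) are the sum
  of \(\overline{\xi(x)}\,\xi'(xg_1)\,b(g_2)\) over \(g_1g_2=g\) and
  \(s(x)=r(g)\).  Together with Proposition~\ref{pro:key}, this
  allows us to complete \(\Sec(X)\) to a Hilbert
  \(\Cst(G)\)-module~\(\Cst(X)\).  The space \(\Sec(X)\) embeds in
  it because \(\ip{\xi}{\xi}(s(x))\geq|\xi(x)|^2\).

  Let \(\zeta\in\Cc(V)\) for a slice \(V\subseteq H\) and let
  \(M=\|\zeta\|_\infty\).  By~\eqref{eq:square},
  \(\tau=(M^2-\zeta^**\zeta)^{1/2}\circ r\) is a continuous, real,
  \(G\)-invariant function on~\(X\).  If \(\xi\in\Sec(X)\), then
  \(\tau\xi\in\Sec(X)\), and \eqref{eq:adjoint} gives
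  \[
    M^2\ip{\xi}{\xi}-\ip{\zeta*\xi}{\zeta*\xi}
    =\ip{\xi}{\tau^2\xi}=\ip{\tau\xi}{\tau\xi}\geq0.
  \]
  Such~\(\zeta\) span \(\Sec(H)\).  So \(\Sec(H)\) acts on
  \(\Cst(X)\) by bounded operators.  By~\eqref{eq:adjoint}, this is
  a \(*\)-representation by adjointable operators, and therefore it
  extends to \(\Cst(H)\).  It is nondegenerate by
  Lemma~\ref{lem:convolution}\ref{C:span} for \(1_H\circ X=X\).
\end{proof}

\begin{theorem}[Antunes--Ko--Meyer]
  \label{the:main}
  There is a strictly unital homomorphism of bicategories
  \(\Gr\to\Corr\) that sends a groupoid~\(G\) to \(\Cst(G)\), a
  correspondence~\(X\) to \(\Cst(X)\), and a \(2\)-arrow~\(\alpha\)
  to the continuous extension \(\Cst(\alpha)\) of~\(\alpha_!\).  Its
  multiplication isomorphisms are
  \[
    \mu_{X,Y}\colon\Cst(X)\otimes_{\Cst(G)}\Cst(Y)\to\Cst(X\circ Y),
    \qquad \xi\otimes\eta\mapsto\xi*\eta,
  \]
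  where \(\xi\in\Sec(X)\) and \(\eta\in\Sec(Y)\).
\end{theorem}

\begin{proof}
  The bimodule map~\(\alpha_!\) preserves inner products
  by~\eqref{eq:invariance}.  So it extends to a \(2\)-arrow
  \(\Cst(\alpha)\) in~\(\Corr\).  This respects identities and
  vertical products because \(\alpha\mapsto\alpha_!\) does.  On
  \(\Sec(1_G)\), both module structures are the algebra product and
  the inner product is \(a^**b\).  Hence \(\Cst(1_G)\) is equal to
  the identity arrow on \(\Cst(G)\).

  The tensors \(\xi\otimes\eta\) with \(\xi\in\Sec(X)\) and
  \(\eta\in\Sec(Y)\) span a dense subspace of
  \(\Cst(X)\otimes_{\Cst(G)}\Cst(Y)\).  By definition, the inner
  product of \(\xi\otimes\eta\) and \(\xi'\otimes\eta'\) is the
  right-hand side of~\eqref{eq:isometry}.  So \(\mu_{X,Y}\) is well
  defined and preserves inner products.  By
  Lemma~\ref{lem:convolution}\ref{C:span}, it has dense range and is
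  therefore unitary.  Parts \ref{C:assoc} and~\ref{C:natural} of
  that lemma, extended by continuity, say that it is a bimodule map
  and natural for \(2\)-arrows.

  Three coherence axioms remain (see~\cite{Benabou}), and it
  suffices to check them on elementary tensors of functions
  in~\(\Sec\).  The first asks that
  \[
    \mu_{X\circ Y,Z}\,(\mu_{X,Y}\otimes\id)
    \qquad\text{and}\qquad
    \mu_{X,Y\circ Z}\,(\id\otimes\mu_{Y,Z})
  \]
  agree up to the associators.  They send
  \(\xi\otimes\eta\otimes\omega\) to \((\xi*\eta)*\omega\) and
  \(\xi*(\eta*\omega)\), which agree by
  Lemma~\ref{lem:convolution}\ref{C:assoc}.  The other two ask that
  \(\mu_{1_H,X}\) and \(\mu_{X,1_G}\), followed by the maps induced
  by the unitors of~\(\Gr\), be the left and right module
  multiplications of~\(\Cst(X)\).  This is how these multiplications
  were defined.
\end{proof}

\begin{thebibliography}{99}

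\bibitem{Albandik}
S.~Albandik, \emph{A colimit construction for groupoids}, Ph.D.
thesis, Universität Göttingen, 2015.

\bibitem{AKM}
C.~Antunes, J.~Ko, and R.~Meyer, \emph{The bicategory of groupoid
correspondences}, New York J. Math. \textbf{28} (2022), 1329--1364;
arXiv:2111.10869.  Numbers refer to the journal version.

\bibitem{Benabou}
J.~Bénabou, \emph{Introduction to bicategories}, Reports of the
Midwest Category Seminar, Lecture Notes in Math., vol.~47, Springer,
1967, pp.~1--77.

\bibitem{BMZ}
A.~Buss, R.~Meyer, and C.~Zhu, \emph{A higher category approach to
twisted actions on \(\Cst\)-algebras}, Proc. Edinb. Math. Soc. (2)
\textbf{56} (2013), 387--426.

\bibitem{Exel}
R.~Exel, \emph{Inverse semigroups and combinatorial
\(\Cst\)-algebras}, Bull. Braz. Math. Soc. (N.S.) \textbf{39} (2008),
191--313.

\bibitem{Holkar}
R.~D. Holkar, \emph{Composition of topological correspondences},
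J. Operator Theory \textbf{78} (2017), 89--117.

\bibitem{KM}
J.~Kali\v{s}nik and J.~Mr\v{c}un, \emph{Equivalence between the
Morita categories of étale Lie groupoids and of locally grouplike
Hopf algebroids}, arXiv:math/0703374 (2007).

\bibitem{Meyer}
R.~Meyer, \emph{Groupoid models for relative Cuntz--Pimsner algebras
of groupoid correspondences}, arXiv:2506.19569 (2025).

\bibitem{MRY}
R.~Meyer, F.~Rodatz, and T.~Yusof, \emph{A bicategorical perspective
on Steinberg algebras}, arXiv:2606.21952 (2026).

\bibitem{Miller}
A.~Miller, \emph{Functors between Kasparov categories from étale
groupoid correspondences}, arXiv:2303.02089 (2023).

\bibitem{Mrcun}
J.~Mr\v{c}un, \emph{Functoriality of the bimodule associated to a
Hilsum--Skandalis map}, \(K\)-Theory \textbf{18} (1999), 235--253.

\bibitem{MRW}
P.~S. Muhly, J.~N. Renault, and D.~P. Williams, \emph{Equivalence and
isomorphism for groupoid \(\Cst\)-algebras}, J. Operator Theory
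\textbf{17} (1987), 3--22.

\bibitem{RW}
I.~Raeburn and D.~P. Williams, \emph{Morita equivalence and
continuous-trace \(\Cst\)-algebras}, Math. Surveys Monogr., vol.~60,
Amer. Math. Soc., 1998.

\bibitem{Tu}
J.-L. Tu, \emph{Non-Hausdorff groupoids, proper actions and
\(K\)-theory}, Doc. Math. \textbf{9} (2004), 565--597.

\end{thebibliography}

\end{document}
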